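\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dark evolution for arbitrary Hamiltonians, and the sharp threshold for its unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a quantum system that is tested repeatedly by a moving detector of finite rank, with all outcomes negative. We prove that this dark evolution has a unitary continuous measurement limit for every self-adjoint Hamiltonian $H$, provided that the detector path is continuous and of bounded variation. No domain condition or lower energy bound is needed. For paths with H\"older exponent $\alpha$ and a bounded energy moment $\langle |H|^{2s}\rangle$, unitarity is guaranteed if and only if $\alpha>1/2$ and $\alpha+s\ge1$. When the second condition fails, the detector can drive a harmonic oscillator to infinite energy in finite time.
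\end{abstract}

\maketitle

\section{Introduction}

Frequent measurements confine a quantum system to a subspace, within which it continues to evolve \cite{MS,FP}. If the measured projection changes with time, the system is carried along with the subspace \cite{vN,AV}. Law \cite{Law} studied this for an $N$-level system whose detector asks only whether the state is $|f(t)\rangle$, and called the evolution conditioned on negative answers dark evolution. For differentiable $|f(t)\rangle$, he showed that it becomes unitary as the measurements become continuous. With $P=1-|f\rangle\langle f|$, his effective Hamiltonian acts on the dark subspace as
\begin{equation}
H_D=PHP+i[\dot P,P]. \label{HD}
\end{equation}
Burgarth {\it et al.} \cite{Bur} related this dynamics to non-Abelian phases. Recently del Campo \cite{dC} obtained the leading leakage correction for general differentiable projections. These derivations expand each step in powers of the measurement interval, which is not justified for general unbounded $H$.

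Convergence theorems are known for a fixed measurement and bounded time-dependent generators \cite{MW,BZ}. They are also known for unbounded generators under relative bounds, with an invariant reference domain in the time-dependent case \cite{BDS,MR,Mob}. Exner and Ichinose \cite{EI} treat nonnegative $H$, with a projection that is fixed or that tends to a fixed one as the step shrinks. For a stationary detector of finite rank, $PHP$ is self-adjoint by Stenger's lemma \cite{St}, so Chernoff's theorem \cite{Ch} gives the limit. These results do not cover a general moving detector. Its state need not lie in the domain of $H$, and in the co-moving frame the domain of the Hamiltonian itself moves.

In this paper we prove unitarity for every self-adjoint $H$ and every continuous finite-rank detector path of bounded variation. We then determine exactly how much regularity in time can be traded for decay in energy, including the critical case. To our knowledge, both the general theorem and the threshold are new.

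The proof balances the norm of a time-averaged state. This idea is borrowed from the commutator estimates for transport and Euler equations \cite{DL,CET}. For rough paths we also use Young's dyadic argument \cite{Young}. The counterexample is a chain of resonances, in the spirit of the examples of Ref.~\cite{CDS} for wave equations with rough coefficients.

\section{Dark evolution}

Let $H$ be self-adjoint, with domain $D(H)$ and $\hbar=1$. The detector is a norm-continuous family $Q(t)$, $0\le t\le T$, of orthogonal projections of finite rank $r$, and $P(t)=1-Q(t)$. Law's case is $Q=|f\rangle\langle f|$.

A schedule is a sequence $0=t_0<t_1<\dots<t_M=T$, with steps $\tau_k=t_k-t_{k-1}$ and mesh $\tau=\max_k\tau_k$. Starting from a unit vector with $Q(0)\Psi_0=0$, negative outcomes give
\begin{equation}
\Psi_k=P(t_k)e^{-iH\tau_k}\Psi_{k-1}. \label{step}
\end{equation}
We put $\Psi(t)=e^{-iH(t-t_k)}\Psi_k$ for $t_k\le t<t_{k+1}$. The probability of no click up to time $t$ is $\|\Psi(t)\|^2$.

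We say that dark evolution {\em has a unitary limit} if, for every $\Psi_0$ and every sequence of schedules with $\tau\to0$,
\[
\sup_{0\le t\le T}\|\Psi(t)-U(t)\Psi_0\|\to0 .
\]
Here $U(t)$ must be a unitary map from ${\rm ran}\,P(0)$ onto ${\rm ran}\,P(t)$ that is independent of the schedules.

Our estimates use the function $g_h(E)=\min(1,h|E|)$ and the quantities
\begin{gather*}
\eta(h)=\sup_t\|g_h(H)Q(t)\|,\qquad
\omega(h)=\sup_{|t-t'|\le h}\|Q(t)-Q(t')\|,\\
\epsilon(h)=\eta(h)+\omega(h),\qquad \eta_0(h)=\|g_h(H)\Psi_0\|.
\end{gather*}
All are nondecreasing and vanish as $h\to0$. For $\eta$, this holds because the contractions $g_h(H)$ tend strongly to zero, while the $Q(t)$ form a norm-compact set of finite-rank operators.

\medskip\noindent
{\bf Theorem 1.} {\it If $Q$ has finite total variation $V$ in operator norm, dark evolution has a unitary limit for every self-adjoint $H$. The limit is the unique solution of the integrated equation (\ref{limit}) below. Moreover,}
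\begin{equation}
1-\|\Psi(T)\|^2\le12\eta_0(h)+112\,\epsilon(h)\Big[1+V+\frac{T\epsilon(\tau)}{h}\Big] \label{bound}
\end{equation}
{\it for any $h\in[\tau,1]$ such that $\eta(h)\le1/2$ and $Q$ has variation at most $1/4$ on each interval of length $h$.}

\medskip
For $0<\alpha\le1$ and $s\ge0$, we say that $(H,Q)$ is of class $(\alpha,s)$ if, for some $L$,
\begin{equation}
\|Q(t)-Q(t')\|\le L|t-t'|^\alpha,\qquad \sup_t\big\||H|^sQ(t)\big\|<\infty . \label{class}
\end{equation}
In rank one, the second condition bounds $\langle f(t)|\,|H|^{2s}|f(t)\rangle$. It is empty for $s=0$.

\medskip\noindent
{\bf Theorem 2.} {\it Dark evolution has a unitary limit for all pairs of class $(\alpha,s)$ if and only if}
\begin{equation}
\alpha>1/2\quad\text{and}\quad\alpha+s\ge1. \label{threshold}
\end{equation}

\noindent
The failure below the line $\alpha+s=1$ takes the following strong form.

\medskip\noindent
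{\bf Theorem 3.} {\it Let $H=a^\dagger a$ be the harmonic oscillator, with $\Psi_0=|1\rangle$ and $T=1$. Let $0\le s<1/2$ and $0<\delta<1$. Let $\Omega$ be a concave modulus of continuity with}
\[
\limsup_{h\to0}h^{s-1}\Omega(h)=\infty .
\]
{\it There is a path of unit vectors $f(t)$, with $\|f(t)-f(t')\|\le C\Omega(|t-t'|)$ and $\sup_t\|H^sf(t)\|<\infty$, such that:}

(a) {\it for every sequence of schedules with $\tau\to0$, $\Psi(1)$ converges weakly to a vector of norm at most $\delta$;}

(b) {\it for $M$ equally spaced measurements, $\liminf_{M\to\infty}\|\Psi(1)\|^2\le\delta^2$.}

\medskip
With $s=0$, Theorem 3 shows that no modulus of continuity weaker than Lipschitz can replace the hypothesis of Theorem 1.

\subsection{Measurement kicks}

To leave room for time averages, we hold $Q$ fixed after $T$ and go on measuring, with mesh at most $\tau$, until $T'=T+1$. Outside $[0,T']$ we extend $Q$ by constants and $\Psi$ by free evolution. Throughout, $h\le1$.

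The $k$th measurement adds to the state a kick
\[
j_k=-Q(t_k)e^{-iH\tau_k}\Psi_{k-1}\in{\rm ran}\,Q(t_k).
\]
Let $J(t)$ be the sum of the kicks with $t_k\le t$. Time integrals of a freely evolving vector lie in $D(H)$, and integrating between the kicks gives
\begin{equation}
J(t)=\Psi(t)-\Psi_0+iH\int_0^t\Psi(u)\,du . \label{J}
\end{equation}

The constraint is violated only slightly between measurements. Let $q(t)=\|Q(t)\Psi(t)\|$, and write $t=t_k+u$. Then
\[
Q(t)\Psi(t)=Q(t)(e^{-iHu}-1)\Psi_k+[Q(t)-Q(t_k)]\Psi_k
\]
if $t_k$ is the last measurement time not exceeding $t$, or if $k=0$ and $t<0$. Hence
\begin{equation}
q(t)\le2\|g_{|u|}(H)Q(t)\|+\omega(|u|)\le2\epsilon(|u|). \label{q}
\end{equation}
In particular, $q\le2\epsilon(\tau)$ on $[0,T']$.

Our main estimate says that an accumulated kick is controlled by its dark component. Let $\Pi_h$ be the spectral projection of $H$ on $[-1/h,1/h]$, and define
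\[
a_h(t)=\|Q(t)(1-\Pi_h)\Psi(t)\|,\qquad b_h(t)=h\|Q(t)H\Pi_h\Psi(t)\| .
\]
Both are at most $\eta(h)$. Suppose $\eta(h)\le1/2$ and $t\le t'\le t+h$, and put $\Delta=J(t')-J(t)$. We claim that
\begin{equation}
\tfrac12\|\Delta\|\le\|P(t)\Delta\|+q(t)+q(t')+a_h(t)+a_h(t')
+\frac1h\int_t^{t'}b_h(u)\,du+2\omega(h). \label{key}
\end{equation}
To prove this, split
\[
\Delta=P(t)\Delta+Q(t)(1-\Pi_h)\Delta+Q(t)\Pi_h\Delta .
\]
The middle term has norm at most $\|\Delta\|/2$. By Eq.~(\ref{J}), the last term equals
\[
Q(t)\Pi_h\Psi(t')-Q(t)\Pi_h\Psi(t)+i\int_t^{t'}Q(t)H\Pi_h\Psi(u)\,du .
\]
Replace $Q(t)$ by $Q(t')$ in the first term, and by $Q(u)$ in the integral. Each replacement costs at most $\omega(h)$, because $\|H\Pi_h\|\le1/h$. Since $\|Q\Pi_h\Psi\|\le q+a_h$, Eq.~(\ref{key}) follows.

When $q(t),q(t')\le2\epsilon(h)$, it reduces to
\begin{equation}
\|\Delta\|\le2\|P(t)\Delta\|+14\epsilon(h). \label{key2}
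\end{equation}

\subsection{Norm balance}

Write $\Delta_h(t)=J(t+h)-J(t)$ and $\omega(t,h)=\sup_{t\le u\le t+h}\|Q(u)-Q(t)\|$. Suppose that, along some sequence $h\to0$, there are numbers $\mu(h),F(h)\to0$ with the following property. Every schedule with $\tau\le h$ and every initial state satisfy
\begin{gather}
\|J(t')-J(t)\|\le\mu(h)\quad\text{for }|t'-t|\le h, \label{mu}\\
\frac1h\int_0^T\Big[\|P(t)\Delta_h(t)\|+\omega(t,h)\|\Delta_h(t)\|\Big]dt\le F(h). \label{flux}
\end{gather}
We show that these bounds imply convergence. They are verified in the next two subsections.

The average $\bar\Psi(t)=h^{-1}\int_t^{t+h}\Psi(u)\,du$ is Lipschitz and lies in $D(H)$. By Eq.~(\ref{J}), almost everywhere,
\begin{equation}
\frac{d\bar\Psi}{dt}=-iH\bar\Psi+\frac{\Delta_h}{h}. \label{avg}
\end{equation}
Let a prime denote a second schedule with the same initial state, and let $\tau\le h$ bound both meshes. The two schedules may coincide. The Hamiltonian cancels from the derivative of the overlap:
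\begin{equation}
\frac{d}{dt}\langle\bar\Psi'|\bar\Psi\rangle
=\frac1h\big[\langle\bar\Psi'|\Delta_h\rangle+\langle\Delta'_h|\bar\Psi\rangle\big]. \label{overlap}
\end{equation}
By Eq.~(\ref{q}), $\|Q(t)\bar\Psi'(t)\|\le\omega(t,h)+2\epsilon(\tau)$. Therefore
\[
|\langle\bar\Psi'|\Delta_h\rangle|\le\|P(t)\Delta_h\|+[\omega(t,h)+2\epsilon(\tau)]\,\|\Delta_h\| ,
\]
and the other term obeys the corresponding bound. The overlap thus changes by at most $2F+4T\epsilon(\tau)\mu/h$ on $[0,T]$.

To estimate its initial value, note that Eq.~(\ref{J}) gives, for $\phi\in D(H)$ and $0\le u-t\le h$,
\begin{equation}
|\langle\phi|\Psi(u)-\Psi(t)\rangle|\le\mu\|\phi\|+(u-t)\|H\phi\| . \label{weak}
\end{equation}
Take $t=0$ and $\phi=\Pi_h\Psi_0$. Since $\|(1-\Pi_h)\Psi_0\|\le\eta_0$ and $h\|H\phi\|\le\eta_0$, we get $|1-\langle\Psi_0|\Psi(u)\rangle|\le3\eta_0+\mu$ for $0\le u\le h$.

For vectors in the unit ball, let $d(x,y)=1-{\rm Re}\langle x|y\rangle$. Expanding $\|x+y-2z\|^2\ge0$ shows that $d(x,y)\le2d(x,z)+2d(y,z)$. We apply this at $t=0$ with $z=\Psi_0$, and conclude that for all $t\in[0,T]$,
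\begin{equation}
d\big(\bar\Psi'(t),\bar\Psi(t)\big)\le\beta\equiv12\eta_0(h)+4\mu+2F+\frac{4T\epsilon(\tau)\mu}{h}. \label{beta}
\end{equation}
It follows that $\|\bar\Psi-\bar\Psi'\|^2\le2\beta$ and $1-\|\bar\Psi\|^2\le\beta$. Since $\|\Psi(t)\|$ is nonincreasing, also $1-\|\Psi(T)\|^2\le\beta$.

It remains to remove the average. Assume $\beta,\mu\le1$, fix $t$, and let $\phi=\bar\Psi(t)$. Equation~(\ref{J}) gives $h\|H\phi\|\le2+\mu\le3$. The nonnegative function $d(\phi,\Psi(u))$ has mean $1-\|\phi\|^2\le\beta$ on $[t,t+h]$. Its mean on $[t,t+\sqrt\beta\,h]$ is therefore at most $\sqrt\beta$. Using Eq.~(\ref{weak}) on this shorter interval, we find
\begin{equation}
\|\Psi(t)-\bar\Psi(t)\|^2\le2d(\phi,\Psi(t))\le8\sqrt\beta+2\mu . \label{point}
\end{equation}

Now let $\tau\to0$ and then $h\to0$. Equations~(\ref{beta}) and (\ref{point}) show that the trajectories are uniformly Cauchy. Their limit is continuous, has norm one, and satisfies $Q(t)\Psi(t)=0$. It thus defines an isometry $U(t)$ from ${\rm ran}\,P(0)$ into ${\rm ran}\,P(t)$.

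Finally, take schedules that contain $t$. The adjoint of the product in Eq.~(\ref{step}) up to time $t$ is the dark evolution for $-H$ and the reversed detector path. The hypotheses of Theorems 1 and 2 survive this reversal. Hence $U(t)^\dagger$ is also an isometry, and $U(t)$ is unitary.

\subsection{Effective Hamiltonian}

We now prove Theorem 1. Let $V(t,t')$ be the variation of $Q$ on $[t,t']$. Since $Q$ is continuous, $V(t,t+h)\to0$ uniformly in $t$.

Each kick satisfies $P(t_k)j_k=0$. This gives the Stieltjes identity
\begin{equation}
P(t)[J(t')-J(t)]=\int_t^{t'}dP(u)\,[J(u)-J(t')], \label{parts}
\end{equation}
since a kick at $t_k\in(t,t']$ contributes $P(t)j_k$ to each side.

Let $h$ be as in the theorem, and let $m$ be the largest increment of $J$ over times at most $h$ apart. It is finite because there are finitely many kicks. Equations~(\ref{key2}) and (\ref{parts}) give $m\le m/2+14\epsilon(h)$. So Eq.~(\ref{mu}) holds with $\mu=28\epsilon(h)$.

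Each of the two terms in the integrand of Eq.~(\ref{flux}) is then at most $\mu V(t,t+h)$. Since $\int_0^TV(t,t+h)\,dt\le hV$, we may take $F=2V\mu$. This proves that the unitary limit exists, and Eq.~(\ref{beta}) becomes Eq.~(\ref{bound}).

The limit obeys
\begin{equation}
Q(t)\Psi(t)=0,\qquad P(t)J(t)=\int_0^tdP(u)\,J(u), \label{limit}
\end{equation}
with $J$ defined by Eq.~(\ref{J}). By a solution we mean a continuous $\Psi$ with $\Psi(0)=\Psi_0$, for which $\int_0^t\Psi\in D(H)$ and $J$ is continuous.

To see that the limit is a solution, note that the discrete functions $J$ are uniformly bounded by Eq.~(\ref{mu}). The graph of $H$ is weakly closed, so they converge weakly at each time to the function defined by Eq.~(\ref{J}). That function inherits the modulus of continuity $28\epsilon(h)$. By Eq.~(\ref{parts}), the second relation in Eq.~(\ref{limit}) holds exactly for every schedule. Its integral differs from a Riemann sum of mesh $h\ge\tau$ by at most $28V\epsilon(h)$, so the relation passes to the limit.

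Conversely, any solution satisfies Eq.~(\ref{parts}). The estimate of Eq.~(\ref{overlap}) then applies without the term $\epsilon(\tau)$. It shows that $\|\bar\Psi\|^2$ changes on $[0,T-h]$ by at most
\[
4V\sup_t\|\Psi(t)\|\sup_{|t-t'|\le h}\|J(t)-J(t')\|,
\]
which vanishes as $h\to0$. Every solution therefore conserves its norm. By linearity the solution is unique, and Theorem 1 is proved.

Equation~(\ref{limit}) is the form of Law's equation that remains meaningful for unbounded $H$. If $Q$ and $\Psi$ are continuously differentiable and $H\Psi$ is continuous, it says that $Q\Psi=0$ and $P(\dot\Psi+iH\Psi)=0$. Using $Q\dot\Psi=\dot P\Psi$ and $P\dot PP=0$, we recover $i\dot\Psi=H_D\Psi$, with $H_D$ as in Eq.~(\ref{HD}).

\subsection{Rough detector paths}

We next prove that condition (\ref{threshold}) is sufficient. The case $\alpha=1$ is contained in Theorem 1. Otherwise we may lower $s$ and assume $1/2<\alpha<1$ and $s=1-\alpha$. Then $0<s<1/2$ and $\epsilon(h)\le Ch^s$. Below, $C$ denotes constants independent of the schedule and of the initial state.

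Let $h_m=2^{-m}$, and define
\[
D_m=\int_{\mathbb R}\|\Delta_{h_m}(t)\|\,dt,\qquad
R_m=\int_{\mathbb R}\|P(t)\Delta_{h_m}(t)\|\,dt,\qquad
S_n=\sum_{m\ge n}h_m^{-s}D_m .
\]
The sum is finite for each schedule, since $D_m\le h_m\sum_k\|j_k\|$. We will show that $S_n\to0$ uniformly over schedules with $\tau\le h_n$.

First we bound $R_m$. We have
\[
P(t)\Delta_{h_m}(t)=\sum_{t<t_k\le t+h_m}[Q(t_k)-Q(t)]\,j_k .
\]
Cut $(t,t+h_m]$ into $2^i$ equal intervals, and on each replace $Q$ by its value at the left end. For $i=0$ this gives $Q(t)$, and as $i\to\infty$ it converges uniformly to $Q$. Passing from $i-1$ to $i$ changes the approximation only on $2^{i-1}$ intervals of length $h_{m+i}$. On each of them the change is a constant operator of norm at most $Lh_{m+i}^\alpha$. Telescoping and integrating over $t$ gives
\begin{equation}
R_m\le\sum_{i\ge1}2^{i-1}Lh_{m+i}^\alpha D_{m+i}\le\tfrac12Lh_mS_m . \label{young}
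\end{equation}

Next we sum the spectral terms of Eq.~(\ref{key}) over scales. Set
\[
G_n(E)=\sum_{m\ge n}h_m^{-s}g_{h_m}(E),\qquad z_n(t)=\|G_n(H)Q(t)\| .
\]
Splitting the sum at $h_m=1/|E|$ shows that $G_n(E)\le C|E|^s$. Also $G_n(E)\to0$ for each $E$. By Eq.~(\ref{class}) and the finite rank, $z_n(t)$ is uniformly bounded and tends to zero at each $t$. Hence its norm $\|z_n\|_2$ in $L^2(0,T')$ tends to zero.

Let $f_1,\dots,f_r$ be an orthonormal basis of ${\rm ran}\,Q(t)$. Let $\nu_i$ be the complex spectral measure of $H$ between $f_i$ and $\Psi(t)$. Then $a_h+b_h\le\sum_i\int g_h\,d|\nu_i|$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{m\ge n}h_m^{-s}[a_{h_m}(t)+b_{h_m}(t)]\le\sum_i\|G_n(H)f_i\|\le r\,z_n(t). \label{spec}
\end{equation}

The terms $q(t)$ and $q(t')$ need separate care, because the sum includes scales below the mesh. Let $t_{k-1}<t<t_k$. Choose $m\ge n$ with $\tau_k\le h_m<2\tau_k$, so that $g_{\tau_k}\le h_m^sG_n$. Equation~(\ref{q}) then gives
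\[
q(t)\le C\tau_k^s\,[z_n(t)+h_n^{\alpha-s}].
\]
We only need Eq.~(\ref{key}) on windows that contain a measurement, since $\Delta=0$ on the others. Such a window of length $h_m$ can start at $t$ only if $h_m\ge t_k-t$. It can end at $t$ only if $h_m\ge t-t_{k-1}$. After multiplying by $h_m^{-s}$ and summing over $m$, the total contribution of $q(t)$ is at most $C\,W(t)[z_n(t)+h_n^{\alpha-s}]$, where
\[
W(t)=\tau_k^s\big[(t_k-t)^{-s}+(t-t_{k-1})^{-s}\big].
\]
Since $2s<1$, we have $\int_0^{T'}W^2dt\le C\sum_k\tau_k=CT'$.

Now integrate Eq.~(\ref{key}), with $h=h_m$ and $t'=t+h_m$, over the windows that contain a measurement. Times outside $[0,T']$ lie within $h_m$ of that interval, so they contribute $O(h_m^{1+s})$. The term $2\omega(h_m)$ contributes $O(h_m^\alpha)$. Multiplying by $h_m^{-s}$ and summing over $m\ge n$, the preceding estimates give
\[
\tfrac12S_n\le\tfrac12LS_n\sum_{m\ge n}h_m^\alpha+C\big(\|z_n\|_2+h_n^{\alpha-s}\big).
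\]
For large $n$ the first term on the right can be absorbed, and we obtain
\begin{equation}
S_n\le\rho_n\equiv C\big(\|z_n\|_2+h_n^{2\alpha-1}\big)\longrightarrow0 . \label{rho}
\end{equation}
Together with Eq.~(\ref{young}), this proves Eq.~(\ref{flux}) with $F(h_n)=\frac32L\rho_n$.

To get the pointwise bound (\ref{mu}), observe that Eq.~(\ref{rho}) holds with the same constants when the evolution is restarted at any $t_k$ from $\Psi_k$. In Eq.~(\ref{young}) for the restarted evolution, keep only the windows that begin in $[t_k-h_n,t_k]$. This gives
\[
\frac1{h_n}\int_{t_k}^{t_k+h_n}\|P(t_k)[J(u)-J(t_k)]\|\,du\le\tfrac12L\rho_n .
\]
By Eq.~(\ref{key2}), the mean of $\|J(u)-J(t_k)\|$ over the same interval is at most $\kappa_n=L\rho_n+14\epsilon(h_n)$.

Every increment of $J$ over a time at most $h_n$ has the form $J(t_l)-J(t_k)$, with $0\le t_l-t_k\le2h_n$. Average the triangle inequality over $u\in[t_l,t_l+h_n]\subset[t_k,t_k+4h_n]$. The result is
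\[
\|J(t_l)-J(t_k)\|\le4\kappa_{n-2}+\kappa_n .
\]
Thus Eq.~(\ref{mu}) holds with $\mu(h_n)\to0$, and sufficiency is proved.

The condition $\alpha>1/2$ is necessary already for $H=0$ and two levels. Take $f=(\cos\vartheta,\sin\vartheta)$ on $[0,1]$, with
\[
\vartheta(t)=\sum_{m\ge0}2^{-m/2}\,{\rm dist}(2^mt,\mathbb Z).
\]
This is a standard function of Takagi type \cite{Sch}. Its increments over a time $h$ are at most $\sum_m2^{-m/2}\min(1/2,2^mh)\le C\sqrt h$.

On the grid of spacing $2^{-n}$, only the terms with $m<n$ contribute. Their slopes are $\pm2^{m/2}$, with mutually orthogonal sign patterns. The squared increments therefore add up to $1-2^{-n}$. The probability of no click is the product of the squared cosines of these increments, and it tends to $e^{-1}$.

The remaining case of Theorem 2 is $\alpha>1/2$ and $\alpha+s<1$. There $s<1/2$, so it follows from Theorem 3 with $\Omega(h)=h^\alpha$.

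\subsection{State transport to infinite energy}

We now prove Theorem 3. Let $e_0$ be the vacuum, and let $e_j$ be Fock states of energies $1=E_1<E_2<\cdots$, to be chosen. Stage $j\ge1$ occupies the interval $[1-2^{1-j},1-2^{-j}]$ and transfers the state from $e_j$ to $e_{j+1}$. We divide it into five parts of length $\ell=2^{-j}/5$.

Write $E=E_{j+1}$, and put
\[
\theta_j=\ell^3E^{-s},\qquad\Theta_j=\ell E^{-s},\qquad\varphi_*=8\pi\ell^{-4}E^{s-1}.
\]
We choose the integer $E$ so that
\begin{equation}
\varphi_*\le\Omega(1/E),\qquad\varphi_*\le\delta\theta_j,\qquad\theta_jE\ge E_j . \label{choice}
\end{equation}
The last two conditions hold for all large $E$, because $s<1/2$. The first holds for arbitrarily large integers, by the hypothesis on $\Omega$ and its monotonicity. Note that $E\ge1/\ell$.

During the stage, the detector state is
\begin{equation}
f=\cos\theta\,w+\sin\theta\,e_{j+1},\qquad w=\cos\varphi\,e_0+e^{i\chi}\sin\varphi\,e_j . \label{f}
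\end{equation}
The angle $\theta$ is linear on each part, and takes the values $0,\theta_j,\theta_j,\Theta_j,\Theta_j,0$ at the six division points. The angle $\varphi$ vanishes except in part 2, where it is a symmetric triangular pulse of height $\varphi_j\le\varphi_*$. The phase $\chi$ is constant outside part 2. Thus $f=e_0$ at both ends of each stage, and we set $f(1)=e_0$.

Only the levels $e_0,e_j,e_{j+1}$ are coupled during the stage. Their dark subspace has the orthonormal basis
\[
u_1=-\sin\varphi\,e_0+e^{i\chi}\cos\varphi\,e_j,\qquad
u_2=-\sin\theta\,w+\cos\theta\,e_{j+1}.
\]
In this basis, Law's equation is a two-level Schr\"odinger equation with matrix $K_{ab}=\langle u_a|(H-i\partial_t)u_b\rangle$. With $\lambda=E_j+\dot\chi$, direct differentiation gives
\begin{gather*}
K_{11}=\lambda\cos^2\varphi,\qquad K_{22}=E\cos^2\theta+\lambda\sin^2\theta\sin^2\varphi,\\
K_{12}=-\sin\theta\,(\lambda\sin\varphi\cos\varphi-i\dot\varphi).
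\end{gather*}
Outside part 2 this matrix is diagonal. In part 2 we impose the resonance $K_{11}=K_{22}$, by choosing $\chi$ so that
\[
\lambda=\frac{E\cos^2\theta}{\cos^2\varphi-\sin^2\theta\sin^2\varphi}\in[E/2,2E].
\]
Up to a multiple of the identity, the matrix is then
\[
K=-\sin\theta_j\,\big[\lambda\sin\varphi\cos\varphi\;\sigma_x+\dot\varphi\,\sigma_y\big].
\]

The pulse area $\sin\theta_j\int\lambda\sin\varphi\cos\varphi\,dt$ is continuous in $\varphi_j$ and vanishes at $\varphi_j=0$. It is at least $\theta_jE\varphi_j\ell/16$, which equals $\pi/2$ at $\varphi_j=\varphi_*$. We fix $\varphi_j$ so that the area is exactly $\pi/2$.

The $\sigma_x$ term alone then takes $u_1$ to $u_2$, up to a phase. By Duhamel's formula, the $\sigma_y$ term changes the result by at most $2\theta_j\varphi_j\le2\delta\theta_j^2$. These errors add up to less than $\delta$ over all stages. Let $\Phi$ be the solution of Law's equation that starts from $e_1$. After the $j$th pulse it is within $\delta$ of a phase multiple of $u_2$. At the end of stage $j$ it is within $\delta$ of a phase multiple of $e_{j+1}$.

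We check the regularity of $f$. The angle $\theta$ has Lipschitz constant at most one. Also $\|w-e_0\|\le\varphi_j$ and
\[
\|\dot w\|\le2\varphi_j/\ell+2E\varphi_j\le4E\varphi_j .
\]
Over a time $h$ within one stage, $f$ therefore changes by at most
\[
h+4\Omega(1/E)\min(1,Eh)\le[\Omega(1)^{-1}+4]\,\Omega(h),
\]
where we used the concavity of $\Omega$. Since $f=e_0$ at every stage boundary, twice this bound holds on all of $[0,1]$. Moreover, $\|H^sf\|\le E^s(\varphi_j+\Theta_j)\le2$.

To compare $\Phi$ with the measured state, fix $t_*<1$ and let
\[
\gamma=\sup_{t\le t_*}\|\dot Q(t)\|+\sup_{t\le t_*}\|HQ(t)\|.
\]
The vector $\dot\Phi+iH\Phi=-\dot Q\Phi+iQH\Phi$ lies in ${\rm ran}\,Q$ and has norm at most $\gamma$. The kicks do not change $\langle\Phi|\Psi\rangle$, because $\Phi$ is dark. Between kicks, the derivative of this overlap is $\langle\dot\Phi+iH\Phi|\Psi\rangle$, and $\|Q\Psi\|\le\gamma\tau$. Hence
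\begin{equation}
\|\Psi(t_*)-\Phi(t_*)\|^2\le2\gamma^2\tau . \label{compare}
\end{equation}

For part (a), note that level $e_i$ evolves freely after stage $i$. By Eq.~(\ref{compare}), $\langle e_i|\Psi(1)\rangle$ converges for each $i\ge1$. The first $n$ limits have squared moduli summing to at most $\delta^2$, because $\Phi$ ends stage $n$ within $\delta$ of a multiple of $e_{n+1}$. The vacuum component of $\Psi(1)$ is zero, and the remaining Fock states are never populated. This proves (a).

For part (b), use $M_j=\lceil\ell^5E^{2-2s}\rceil$ equally spaced measurements. Equation~(\ref{choice}) implies $E\tau\le1$ and $\tau\le\ell/4$. Let $t_*$ be the end of the $j$th pulse. Up to this time, the bounds above and $E_j\le\theta_jE$ give $\gamma\le12\theta_jE$. So $\gamma^2\tau\le144\ell$, and $\Psi(t_*)$ is within $\delta+o(1)$ of a phase multiple of $u_2$ as $j\to\infty$. The later evolution is a linear contraction, so it suffices to follow $u_2$.

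During parts 3 and 4 this vector stays in the span of $e_0$ and $e_{j+1}$, where the dark subspace is one dimensional. Each full step in part 4 multiplies its squared norm by
\[
1-\sin^2(2\Theta_j)\sin^2(E\tau/2)\le1-\Theta_j^2E^2\tau^2/16 .
\]
There are at least $\ell/(2\tau)$ such steps. The product of these factors is at most
\[
\exp(-\Theta_j^2E^2\tau\ell/32)\le\exp[-1/(64\ell^2)]\longrightarrow0 .
\]
Therefore $\|\Psi(1)\|\le\delta+o(1)$ along the sequence $M_j$. This completes the proofs of Theorems 2 and 3.

\section{Discussion and summary}

Two examples for a free particle on a line show the range of the results. A detector that moves through superpositions of finitely many rectangular wave packets has infinite mean energy. Theorem 1 still gives a unitary limit along any continuous path of bounded variation. A detector mode $f(x-X(t))$, with $f$ in the Sobolev space of order $2/3$ and $X$ Lipschitz, is of class $(2/3,1/3)$. It lies on the critical line, and Theorem 2 applies.

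The two conditions in Eq.~(\ref{threshold}) have different origins. The condition $\alpha>1/2$ limits the direct loss caused by the motion of the detector. The condition $\alpha+s\ge1$ limits resonant heating. A component of size $E^{-s}$ at energy $E$, combined with a modulation of size $E^{-\alpha}$ at frequency $E$, drives transitions at a rate of order $E^{1-\alpha-s}$. Theorem 3 uses the growth of this rate to complete infinitely many transitions in finite time. This mechanism is absent from $N$-level systems.

The proof of Theorem 1 uses finite rank only to ensure that $\eta(h)\to0$. The theorem therefore holds for detectors of any rank with this property. We make no claim about other detectors of infinite rank. For a Lipschitz detector with bounded $HQ(t)$ and $\Psi_0\in D(H)$, the choice $h=\tau$ in Eq.~(\ref{bound}) gives the familiar click probability $O(\tau)$. We do not claim that the bound is optimal in other cases.

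In summary, the unitarity of dark evolution extends from $N$-level systems with differentiable detectors to all self-adjoint Hamiltonians, all continuous finite-rank detector paths of bounded variation, and all schedules of vanishing mesh. For H\"older paths, Eq.~(\ref{threshold}) gives the exact range in which unitarity is guaranteed.

\end{document}
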